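# A short proof of the streaming coreset theorem for fair k-means

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt, Schwiegelshohn and Sohler proved that fair $k$-means with $\ell$ colours in fixed dimension $d$ has coresets of size $O(\ell k\varepsilon^{-d-2}\log n)$, computable in one pass in the same space. Their proof rests on the BICO algorithm and its analysis. We give a self-contained proof that uses the triangle inequality, one counting lemma and a four-line algorithm. It gives size and space $O(\ell k\varepsilon^{-d}\log n)$ and needs no nearest-neighbour search.

## 1. The theorem

Let $P=(p_1,\dots,p_n)$ be a sequence of $n\ge2$ points of $\mathbb R^d$, each having one of $\ell$ colours. Points may coincide and are counted with multiplicity. Let $0<\varepsilon\le1$, and let

$$\mathrm{OPT}=\min_{|C|\le k}\ \sum_i \operatorname{dist}(p_i,C)^2$$

be the ordinary $k$-means optimum. The spread $\Delta$ is the ratio of the largest to the smallest nonzero distance in $P$.

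Take centres $C=(c_1,\dots,c_k)$ and a $k\times\ell$ matrix $K$. An assignment $a:[n]\to[k]$ *satisfies* $K$ if it sends exactly $K_{hj}$ points of colour $j$ to centre $h$, for all $h,j$. Put

$$\operatorname{colcost}(P,K,C)=\min_{a\text{ satisfies }K}\ \sum_i\|p_i-c_{a(i)}\|^2,\qquad \min\emptyset=\infty .$$

A *fair coreset* [SSS] is a coloured set $S$ with positive integer weights such that

$$\operatorname{colcost}(S,K,C)\in(1\pm\varepsilon)\operatorname{colcost}(P,K,C)\qquad\text{for all }K,C.$$

Here a point of weight $w$ counts as $w$ separate points. A condition on the colour proportions of the clusters is a set of allowed matrices $K$, so $S$ preserves the cost under every such condition.

An uncoloured coreset construction is *movement-based* if it outputs, with multiplicities, the locations of points $p_1',\dots,p_n'$ satisfying

$$\sum_i\|p_i-p_i'\|^2\le\frac{\varepsilon^2}{16}\,\mathrm{OPT}. \tag{1}$$

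Its size is the number of distinct locations.

### Previous results

The main result of Schmidt, Schwiegelshohn and Sohler [SSS, Theorem 7 and Corollary 8] has two parts.

* A movement-based construction of size $f$ gives fair coresets of size at most $\ell f$.
* For constant $d$, a fair coreset can be computed in an insertion-only stream with size and space $m=O(\ell k\varepsilon^{-d-2}\log n)$. The time is $O(N(m)(n+m\log(n\Delta)))$, where $N(m)$ is the cost of an approximate nearest-neighbour query.

The exponent is printed in [SSS] as $-d+2$. This is a misprint for $-(d+2)$, which is how the result is quoted in [HJV, Table 1] and [PSS, Table 1]. For $d=1$ the printed bound would tend to zero with $\varepsilon$. Section 5 shows that no movement-based construction attains it in any dimension.

The difficulty lies in the second part. For it, [SSS] cite the BICO algorithm [FGSSS], together with a lemma from Schmidt's thesis [S, Lemma 5.4.3] showing that BICO is movement-based. BICO maintains a data-dependent tree of clustering features, with reference points and level-dependent radii. It searches this tree by nearest-neighbour queries and repeatedly rebuilds it.

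This is the simplest earlier proof of the full statement that I know. Schmidt and Wargalla [SW] extend the first part to other constraints and again cite BICO for streaming $k$-means. They quote its size with exponent $-d$, without a new analysis.

Other approaches give different guarantees:

* Merge-and-reduce on the coresets of Har-Peled and Mazumdar [HM] uses space $O(k\varepsilon^{-d}\log^{2d+2}n)$ and calls an approximate clustering algorithm.
* Frahling and Sohler [FS] allow deletions, but use random sampling, a bounded integer grid and further logarithmic factors.
* Offline, the size can be made independent of $n$. Huang, Jiang and Vishnoi [HJV] obtain $O(\ell k^3\varepsilon^{-d-1})$. Prabhu, Schwiegelshohn and Shyam [PSS] obtain $\tilde O(k\varepsilon^{-2}\min\{k,\varepsilon^{-2}\})$ per colour in every dimension, using sampling and real weights. We do not compete with these offline bounds.

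### What is proved here

**Theorem 1.**

**(a)** Every movement-based construction of size $f$ gives a construction of fair coresets of size at most $\ell f$.

**(b)** For constant $d$, a deterministic one-pass algorithm computes a fair coreset with size and space $O(m)$, where $m=\ell k\varepsilon^{-d}\log n$. It performs

$$O\big((n+m\log(n\Delta))\log\log n\big)$$

dictionary operations and other elementary steps.

With a hash table, the bound in (b) is the expected running time, and the output is always correct. This is the time bound of [SSS] with $N(m)$ replaced by $\log\log n=O(\log m)$. Section 5 gives a worst-case version.

As usual for quadtrees, a coordinate, a counter or the name of a grid cube occupies $O(1)$ words. Arithmetic and binary rounding take constant time. Constants depending on $d$ are not optimised.

**What is new** is the algorithm and proof for (b), which replace BICO and its analysis entirely. They also save a factor $\varepsilon^{-2}$ over the bound of [SSS]. Two features keep the proof short:

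1. Every point is represented by a fixed grid cube that contains it. The error can therefore be read off the final state, with no accounting across rebuilds.
2. The number of cubes in use is controlled by a counting lemma about $P$ alone, which does not mention the algorithm.

**Credit.** The proof of (a) is the triangle-inequality argument of [SSS] in compact form, and I claim no new idea there. Heavy grid cells and their division into near and far cells come from Frahling and Sohler [FS]. Moving counts up a dyadic tree subject to a capacity is the idea of the q-digest [SBAS]; see [HSST] for a multidimensional relative. Here the capacity depends on the size of the cube. Raising a threshold when memory is full is used in BIRCH [ZRL] and BICO.

The only outside tools we use are dictionaries and a closest-pair routine. They matter only for the running time.

## 2. Moving points

**Lemma 2.** If (1) holds and each $p_i'$ is given the colour of $p_i$, then $P'=(p_1',\dots,p_n')$ is a fair coreset.

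*Proof.* Fix $K$ and $C$, and regard $P$ and $P'$ as vectors in $\mathbb R^{nd}$. Let $Z$ be the set of vectors $(c_{a(1)},\dots,c_{a(n)})$ for which $a$ satisfies $K$. This set is the same for $P$ and $P'$, so the two costs are $\operatorname{dist}(P,Z)^2$ and $\operatorname{dist}(P',Z)^2$. If $Z$ is empty, both are infinite. Otherwise

$$|\operatorname{dist}(P',Z)-\operatorname{dist}(P,Z)|\le\|P-P'\|\le\frac\varepsilon4\sqrt{\mathrm{OPT}}\le\frac\varepsilon4\operatorname{dist}(P,Z).$$

Finally, $(1\pm\varepsilon/4)^2$ lies in $[1-\varepsilon,1+\varepsilon]$. ∎

*Proof of Theorem 1(a).* Merge the points of $P'$ that have the same location and colour into one weighted point. At most $\ell f$ points remain. If the construction does not report the map $p_i\mapsto p_i'$, send each $p_i$ to its nearest output location, which preserves (1). ∎

## 3. Few cubes are heavy

From now on, a *cube* is a dyadic cube $Q=2^j(z+[0,1)^d)$ with $j\in\mathbb Z$ and $z\in\mathbb Z^d$. Its side is $s(Q)=2^j$. Its *parent* is the cube of twice that side containing it. Each cube is the parent of $2^d$ cubes.

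Fix the parameters

$$r=\left\lceil \frac{8\sqrt{d\,2^d}}{\varepsilon}\right\rceil,\qquad L=\lceil\log_4 n\rceil+1,\qquad A=kL(2r+1)^d,\qquad M=2^{d+1}A .$$

For constant $d$, we have $M=O(k\varepsilon^{-d}\log n)$.

For $T>0$, call a cube $Q$ *$T$-heavy* if $|P\cap Q|\,s(Q)^2>T$.

**Lemma 3.** The number of $T$-heavy cubes with $s(Q)^2\le4T$ is at most $A+\dfrac{2\,\mathrm{OPT}}{r^2T}$.

*Proof.* Let $C$ be an optimal set of centres. Call $Q$ *near* if $\operatorname{dist}(Q,C)<r\,s(Q)$, and *far* otherwise.

The cubes being counted satisfy $T/n<s(Q)^2\le4T$, so they have at most $L$ different sides. For each side $s$ and each centre, at most $(2r+1)^d$ cubes of side $s$ are at distance less than $rs$ from that centre. So at most $A$ of the counted cubes are near.

The far cubes containing a point $p$ have distinct sides, all powers of two and all at most $\operatorname{dist}(p,C)/r$. Summing a geometric series gives

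$$\sum_{Q\text{ far}}|P\cap Q|\,s(Q)^2=\sum_{p\in P}\ \sum_{\text{far }Q\ni p}s(Q)^2\le\sum_{p\in P}\frac{2\operatorname{dist}(p,C)^2}{r^2}=\frac{2\,\mathrm{OPT}}{r^2}.$$

Each far $T$-heavy cube contributes more than $T$ to the left side. ∎

## 4. The streaming algorithm

We assume that $n$, or an upper bound on it, is known. Section 5 removes this assumption. In the analysis, $P$, $\mathrm{OPT}$ and "heavy" always refer to the whole stream.

The algorithm keeps a threshold $T$ and *stores* each point it has read in one cube containing that point. Let $w(Q)$ be the number of points stored in $Q$ itself, not counting those stored in its subcubes. Call $Q$ *occupied* if $w(Q)>0$.

The points themselves are not kept in memory. A dictionary records, for each occupied cube, its name, the count $w(Q)$ and $\ell$ colour counts.

**Start.** Keep exact colour counts for each location until $k+1$ distinct locations have appeared. If this never happens, output the exact data. Otherwise let $\delta$ be the least distance between these $k+1$ locations. Two of them share a nearest optimal centre, so $\mathrm{OPT}\ge\delta^2/2$. Set

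$$T=T_0=\frac{\varepsilon^2\delta^2}{8dM}.$$

Feed the points seen so far, and then the rest of the stream, to the main loop below.

**Placing a batch.** A nonempty batch $B$ of currently unstored points *fits* in a cube $X$ if

$$(w(X)+|B|)\,s(X)^2\le T.$$

Suppose that $B$ lies in $Q$ and fits in $Q$. Define:

> $\mathrm{Place}(B,Q)$: store $B$ in any cube $X\supseteq Q$ such that $B$ fits in $X$ but does not fit in the parent of $X$.

Such an $X$ exists, because $B$ fits in $Q$ and fits in no cube of side greater than $\sqrt T$.

**Main loop.** For each arriving point $p$:

```
1  Place({p}, Q), where Q is the largest cube containing p with s(Q)² ≤ T/n
2  while more than M cubes are occupied:
3      T ← 4T
4      list the occupied cubes; for each listed Q in turn,
           take out the batch B of all points stored in Q, and Place(B, Q)
```

**Output.** Move each point to the midpoint of the cube that stores it. That is, output the midpoints of the occupied cubes with their nonzero colour counts as weights.

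### Proof of Theorem 1(b)

We check three invariants.

**(I1) Every cube $X$ satisfies $w(X)\,s(X)^2\le T$.**

Batches are stored only where they fit, and $T$ never decreases.

It follows that the calls in line 4 are legal, since $B$ fits in the cube it was just taken from. The call in line 1 is legal because $w(Q)+1\le n$.

**(I2) Whenever line 2 is tested, the parent of every occupied cube is $T$-heavy.**

Line 4 places every stored point again after $T$ changes. So every occupied cube $X$ has received some batch $B$ under the current $T$. That batch did not fit in the parent $Y$ of $X$. The points of $B$ and the points then stored in $Y$ are distinct members of $P\cap Y$. Hence $|P\cap Y|\,s(Y)^2>T$.

**(I3) $MT\le\varepsilon^2\,\mathrm{OPT}/(4d)$.**

This holds for $T_0$ because $\mathrm{OPT}\ge\delta^2/2$. Suppose line 2 finds more than $M=2^{d+1}A$ occupied cubes. They have more than $2A$ distinct parents. These parents are $T$-heavy by (I2), and their squared sides are at most $4T$ by (I1). Lemma 3 now gives $AT<2\,\mathrm{OPT}/r^2$. So the new threshold $4T$ satisfies

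$$M\cdot4T=2^{d+3}AT<\frac{2^{d+4}\,\mathrm{OPT}}{r^2}\le\frac{\varepsilon^2\,\mathrm{OPT}}{4d}.$$

**Termination.** Suppose line 3 has run $t$ times in total. By (I3) and the choice of $T_0$,

$$4^t\le\frac{2\,\mathrm{OPT}}{\delta^2}\le2n\Delta^2 .$$

So the algorithm terminates, with $t=O(\log(n\Delta))$.

**Accuracy.** At the end, at most $M$ cubes are occupied. Every point of a cube $X$ is within $\sqrt d\,s(X)/2$ of its midpoint. By (I1) and (I3),

$$\sum_i\|p_i-p_i'\|^2\le\frac d4\sum_X w(X)\,s(X)^2\le\frac d4\,MT\le\frac{\varepsilon^2}{16}\,\mathrm{OPT}.$$

By Lemma 2, the output is a fair coreset. Its size is at most $\ell M$.

**Space.** Line 1 occupies at most one new cube. Each step of line 4 empties one cube and then occupies at most one. So at most $M+1$ cubes are occupied at any time, and the space is $O(\ell M)=O(m)$.

**Time.** There are at most $n+(M+1)t$ calls to Place. Each starts from a cube with $s(Q)^2>T/(16n)$. In line 1 this follows from the maximality of $Q$. In line 4 it holds because the parent of $Q$ is $(T/4)$-heavy by (I2).

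The chain of ancestors from $Q$ to the first cube of side greater than $\sqrt T$ therefore has length $O(\log n)$. Bisect this chain, keeping a lower end where $B$ fits and an upper end where it does not. After $O(\log\log n)$ lookups the two ends are adjacent, and the lower one is a valid $X$. This does not require fitting to be monotone along the chain.

Updating colour counts costs $O(\ell)$ for each step of line 4 and for each cube newly occupied in line 1. Each of these events occurs at most $M+1$ times per value of $T$, for a total cost of $O(\ell M(t+1))$. Every other update changes two counters.

Finally, $\delta$ is computed once, in $O(k\log k)$ time, by the closest-pair algorithm of [BS]. Since $k<n$ in that case, this is within the stated bound. ∎

## 5. Remarks

**Unknown stream length.** Cut the stream into consecutive blocks $P_1,P_2,\dots$, where block $i$ has $2^{2^i}$ points and the last block may be shorter. Run the algorithm on each block with the bound $2^{2^i}$, and keep all the outputs.

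An optimal centre set for $P$ can be used for every block, so $\sum_i\mathrm{OPT}(P_i)\le\mathrm{OPT}(P)$. The union of the outputs therefore satisfies (1). Block $i$ uses space $O(\ell k\varepsilon^{-d}2^i)$, and the last block has $2^i=O(\log n)$. Summing the geometric series gives the same size, space and time bounds.

**Worst-case time.** On a RAM with words of $b\ge\log n$ bits, the deterministic dictionary of Pătraşcu and Thorup [PT] stores $m$ keys in linear space, with time $O(1+\log m/\log b)$ per operation. With it, our algorithm takes worst-case time $O((n+m\log(n\Delta))\log m)$.

**The number of locations is optimal for movement-based constructions.** Suppose $q=\lfloor1/(\varepsilon\sqrt{2d})\rfloor\ge1$. For $j=0,\dots,J-1$, put $4^j$ points at each site of the grid $2^{-j}\{q+1,\dots,2q\}^d$. Take $k$ far-apart translates of this configuration. There are $H=kJq^d$ sites and $n<kq^d4^J$ points.

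Placing centres at the $k$ translated origins shows that $\mathrm{OPT}\le4dq^2H$. So (1) allows total squared movement at most $H/8$.

The open balls of radius $2^{-j-1}$ around the sites of level $j$, taken over all $j$, are pairwise disjoint. Each ball that contains no output location forces squared movement at least $1/4$. So at most $H/2$ balls are empty, and at least $H/2$ locations are needed. Once $4^J\ge kq^d$, this is $\Omega(k\varepsilon^{-d}\log n)$.
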